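\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{equation}{section}

\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Ksf}{\mathsf{K}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
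\newcommand{\La}{\Lambda}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Divergence without uniqueness of PS-measures]{Divergent Poincar\'e series and non-uniqueness of Patterson--Sullivan measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For transverse subgroups of a semisimple Lie group, divergence of the Poincar\'e series at the critical exponent forces the Patterson--Sullivan measure to be unique, ergodic, and carried by the conical limit set. We show that all three conclusions, and hence the Hopf--Tsuji--Sullivan dichotomy, fail for general Zariski dense discrete subgroups. There are finitely generated counterexamples in which the series diverges in a regular direction and converges near the walls of the Weyl chamber. There are also finitely presented ones whose limit set carries exactly $m$ ergodic Patterson--Sullivan measures, for any $m \ge 2$. The examples lie in products of simple groups. They come from a construction which turns a convergent series into a divergent one without changing the simplex of Patterson--Sullivan measures on the limit set.
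\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gsf$ be a connected semisimple real algebraic group without compact factors. We write $\mfa$ for a Cartan subspace, $\mfa^+$ for a closed Weyl chamber, $\Delta$ for the simple restricted roots, and $\kappa : \Gsf \to \mfa^+$ for the Cartan projection. Let $X$ be the symmetric space and $\Fc$ the Furstenberg boundary of $\Gsf$. Kim and Zimmer \cite{KZ_vector} embed $\Fc$ in a vector-valued horofunction boundary $\partial_\Delta X$ and extend the Iwasawa cocycle to a continuous cocycle $B : \Gsf \times \partial_\Delta X \to \mfa$. We absorb the dimension of a measure into the functional and use the following definition.

\begin{definition}\label{defn:PS}
Let $\Ga < \Gsf$ and $\phi \in \mfa^*$. A Borel probability measure $\mu$ on $\partial_\Delta X$ is a \emph{$(\Ga,\phi)$-Patterson--Sullivan measure} (\emph{PS-measure}) if
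$$
\mu(\ga E) = \int_E e^{-\phi B(\ga,\xi)} \, d\mu(\xi)
$$
for every $\ga \in \Ga$ and every Borel set $E$.
\end{definition}

For measures on $\Fc$ this is Quint's definition \cite{Quint_PS}. For $\Ga$ discrete, the \emph{critical exponent} $\delta^\phi(\Ga)$ is the abscissa of convergence of $s \mapsto \sum_{\ga \in \Ga} e^{-s\phi(\kappa(\ga))}$. If $\delta^\phi(\Ga) = 1$, then a PS-measure exists \cite[Proposition 4.5]{KZ_vector}. In rank one, the Hopf--Tsuji--Sullivan dichotomy \cite{Sullivan,Roblin} implies that it is unique as soon as the series diverges at $s=1$. The same is true in higher rank under a transversality hypothesis.

\begin{theorem}[{\cite[Theorem 1.6]{KZ_vector}, building on \cite{CZZ,KOW}}]\label{thm:KZ}
Suppose $\Ga < \Gsf$ is a Zariski dense $\Psf_\Delta$-transverse group, $\delta^\phi(\Ga) = 1$, and $\sum_{\ga \in \Ga} e^{-\phi(\kappa(\ga))} = +\infty$. Then there is only one $(\Ga,\phi)$-PS-measure. It is ergodic and gives full measure to the conical limit set.
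\end{theorem}

Here $\Psf_\Delta$-transverse means that $\alpha(\kappa(\ga)) \to +\infty$ as $\ga \to \infty$ for all $\alpha \in \Delta$, and that distinct points of the limit set $\La(\Ga) \subset \Fc$ are transverse.

It is natural to ask whether Theorem~\ref{thm:KZ} holds for all Zariski dense discrete subgroups. There is one obvious obstruction. If $\Ga = \Ga_1 \times \Ga_2$, then the series can diverge simply because it diverges on $\Ga_1 \times \{e\}$, which lies in a wall of $\mfa^+$. Such divergence says nothing about $\Ga_2$. The next definition excludes divergence along the walls.

\begin{definition}\label{defn:regular}
The pair $(\Ga,\phi)$ is \emph{regularly divergent} if $\delta^\phi(\Ga) = 1$,
$$
\sum_{\ga \in \Ga} e^{-\phi(\kappa(\ga))} = +\infty, \quad \text{and} \quad \sum_{\ga \in \Ga, \ \alpha(\kappa(\ga)) \le R} e^{-\phi(\kappa(\ga))} < +\infty
$$
for all $\alpha \in \Delta$ and $R > 0$.
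\end{definition}

The pairs in Theorem~\ref{thm:KZ} are regularly divergent. For any regularly divergent pair, the elements near the walls have vanishing weight in Patterson's construction, so that construction produces a measure on $\La(\Ga)$. In this paper we show that every conclusion of Theorem~\ref{thm:KZ} can nevertheless fail.

\subsection{Failure of the dichotomy}

In our first example the divergence takes place in a regular direction. Let $\psi_\Ga$ denote the growth indicator function \cite{Quint_div}.

\begin{theorem}[see Section~\ref{sec:fg} below]\label{thm:A}
For some $n$, there exist a finitely generated Zariski dense discrete subgroup $\Ga < \SL(3,\Rb)^n$ and a functional $\phi$ such that $(\Ga,\phi)$ is regularly divergent and the following hold.
\begin{enumerate}
\item There is a vector $u$ in the interior of $\mfa^+$ such that
$$
\sum_{\ga \in \Ga, \ \kappa(\ga) \in \mathcal{C}} e^{-\phi(\kappa(\ga))} = +\infty
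$$
for every open cone $\mathcal{C}$ containing $u$. In particular, $\phi$ is tangent to $\psi_\Ga$ at $u$.
\item Every $(\Ga,\phi)$-PS-measure on $\partial_\Delta X$ gives measure zero to the conical limit set.
\item There are uncountably many mutually singular ergodic $(\Ga,\phi)$-PS-measures on $\Fc$.
\end{enumerate}
\end{theorem}

The average of two measures from part (3) is a PS-measure which is not ergodic. The measures we construct for part (3) are carried by the complement of the limit set. Our second example shows that uniqueness also fails on the limit set itself.

\begin{theorem}[see Section~\ref{sec:fp} below]\label{thm:B}
For every $m \ge 2$ there exist $k \in \{2,3\}$, a finitely presented Zariski dense discrete subgroup $\Ga < \PSL(2,\Rb) \times \SL(3,\Rb)^k$, and a non-trivial line segment $I \subset \mfa^*$ such that for every $\phi \in I$:
\begin{enumerate}
\item $(\Ga,\phi)$ is regularly divergent.
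\item Every $(\Ga,\phi)$-PS-measure on $\partial_\Delta X$ gives measure zero to the conical limit set.
\item There are exactly $m$ ergodic $(\Ga,\phi)$-PS-measures on $\La(\Ga)$, and their measure classes do not depend on $\phi$.
\end{enumerate}
\end{theorem}

For Zariski dense transverse groups, divergence is also used to prove strict convexity of the set $\{\phi : \delta^\phi(\Ga) \le 1\}$ and mutual singularity of the measures attached to different functionals, see \cite{CZZ,KZ_Furstenberg}. Theorem~\ref{thm:B} shows that both properties can fail at regularly divergent functionals.

The general form of Theorem~\ref{thm:KZ}, namely \cite[Theorem 6.3]{KZ_vector}, concerns strongly irreducible transverse groups and partial flag manifolds. Transversality cannot be removed from it even when the ambient group is simple. Below, $\sigma_1 \ge \sigma_2 \ge \cdots$ are the singular values.

\begin{corollary}[see Section~\ref{sec:tensor} below]\label{cor:C}
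For some $D$, there exists a finitely generated strongly irreducible discrete subgroup $\Ga < \SL(D,\Rb)$ with the following properties. The series $\sum_{\ga \in \Ga} \norm{\ga}^{-s}$ diverges at its critical exponent $\delta < +\infty$. For every $R$, its restriction to $\{\ga : \sigma_1(\ga) \le R\,\sigma_2(\ga)\}$ converges at $\delta$. Moreover, $\Pb(\Rb^D)$ carries uncountably many mutually singular probability measures $\mu$ such that
$$
\mu(\ga E) = \int_E \left( \frac{\norm{\ga v}}{\norm{v}} \right)^{-\delta} d\mu([v])
$$
for every $\ga \in \Ga$ and every Borel set $E$.
\end{corollary}

\subsection{The construction}

Both theorems follow from one general result, Theorem~\ref{thm:main}. We start with a pair $(\Ga_0,\phi_0)$ whose series \emph{converges}, and a homomorphism $\chi_0 : \Ga_0 \to \Zb$ which has a polynomial tail with respect to the terms of the series. We also build a Schottky group $\Sigma < \SL(3,\Rb)$ with a homomorphism $\chi : \Sigma \to \Zb$ which drifts to $+\infty$ along almost every ray, with respect to a PS-measure $\sigma$. This is possible because $\norm{g}$ and $\norm{g^{-1}}$ can be very different in $\SL(3,\Rb)$. We then set
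$$
\Ga := \left\{ (g,h_1,\dots,h_k) \in \Ga_0 \times \Sigma^k : \chi_0(g) = \chi(h_1) + \cdots + \chi(h_k) \right\}.
$$

If $\chi_0(g) = N$ is large, then there are about $N^{k-1}$ ways to distribute $N$ among the $k$ copies of $\Sigma$. Because of the drift, each of them has total weight about one. For a suitable $k$, this makes the series of $\Ga$ regularly divergent. On the other hand, the shadows corresponding to these $N^{k-1}$ choices all cover essentially the same set. We prove that the PS-measures of $\Ga$ on its limit set are exactly the products $\mu_0 \otimes \sigma^{\otimes k}$, where $\mu_0$ is a PS-measure of $\Ga_0$ on its limit set. So $\Ga$ inherits the behavior of the convergent pair $(\Ga_0,\phi_0)$.

\subsection{Earlier work and remaining cases}

Higher rank versions of the dichotomy are known for Anosov groups \cite{LO,Sambarino} and transverse groups \cite{CZZ,KOW,KZ_vector,KZ_Furstenberg}. For arbitrary Zariski dense discrete subgroups, Burger, Landesberg, Lee, and Oh \cite{BLLO} proved a directional dichotomy, with a balance hypothesis in one implication. There the series is restricted to a tube around a regular ray. By Theorem~\ref{thm:A}, divergence in every cone around the ray is not a substitute.

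The groups we use are fiber products of the kind studied by Mihailova \cite{Mihailova} and Stallings \cite{Stallings}. The Schottky estimates follow Benoist \cite{Benoist}, and the classification of PS-measures ends with the extreme point argument of Choquet and Deny \cite{CD}. The comparison between expected and almost sure numbers of intersections of random walks, as in \cite{LPS}, suggested the construction.

We leave two cases open. Our groups have commuting Zariski dense normal subgroups in the different factors, so we do not decide whether regular divergence implies uniqueness for \emph{Zariski dense} subgroups of a \emph{simple} Lie group. We also do not decide it for functionals invariant under the opposition involution, since we need a drift.

\subsection{Outline of Paper}

Section~\ref{sec:notation} fixes notation and contains three estimates on shadows. In Section~\ref{sec:Schottky} we build the group $\Sigma$. In Section~\ref{sec:fiber} we state and prove the general result. In Section~\ref{sec:verify} we verify its hypotheses for two choices of $\Ga_0$ and deduce the statements above.

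\section{Notations and shadows}\label{sec:notation}

In this section we recall what we need from \cite{KZ_vector} and prove some general estimates. The letters $c, C$ denote positive constants which may change from line to line. We write $a \asymp b$ if $C^{-1} b \le a \le Cb$, and $\norm{\mu}$ for the total mass of a measure.

\subsection{Weights and the twisted action}

Given $\phi \in \mfa^*$, the \emph{weight} of $g \in \Gsf$ is
$$
\wt(g) := e^{-\phi(\kappa(g))}.
$$
For a finite measure $\mu$ on $\partial_\Delta X$, define $g \star \mu$ by
$$
(g \star \mu)(gE) := \int_E e^{-\phi B(g,\xi)} \, d\mu(\xi).
$$
By the cocycle identity, this is an action of $\Gsf$ by weak-$*$ continuous linear maps. The $(\Ga,\phi)$-PS-measures are the probability measures fixed by $\Ga$. Those supported on a given closed invariant set form a compact convex set, whose extreme points are the ergodic ones.

\subsection{Shadows}

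Let $\omega_\alpha$, $\alpha \in \Delta$, be the fundamental weights. One has $\omega_\alpha B(g,\xi) \le \omega_\alpha \kappa(g)$ for all $g$ and $\xi$ \cite[Lemma 4.6]{KZ_vector}. The \emph{shadow} of $g \in \Gsf$ is
$$
\Oc_R(g) := g \left\{ \xi \in \partial_\Delta X : \omega_\alpha B(g,\xi) > \omega_\alpha \kappa(g) - R \text{ for all } \alpha \in \Delta \right\}.
$$
Hence, with constants depending only on $R$ and $\phi$,
\begin{equation}\label{eqn:shadow}
(g \star \mu)(\Oc_R(g)) \asymp \wt(g) \, \mu(g^{-1}\Oc_R(g)).
\end{equation}
If $\Gsf$ is a product, then $\kappa$, $\Fc$, the Iwasawa cocycle, and the sets $\Oc_R(g) \cap \Fc$ split accordingly.

The \emph{limit set} $\La(\Ga) \subset \Fc$ consists of the limits of sequences $\ga_n o$ with $\ga_n \in \Ga$ and $\min_{\alpha \in \Delta} \alpha(\kappa(\ga_n)) \to +\infty$, where $o \in X$ is the basepoint. If $\Ga$ is Zariski dense, it is the unique minimal set in $\Fc$ \cite{Benoist}.

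A point is \emph{conical} if, for some $R$, it lies in $\Oc_R(\ga_n)$ for an infinite sequence of distinct $\ga_n \in \Ga$. It is \emph{contracting conical} if one can also arrange that $\min_{\alpha \in \Delta} \alpha(\kappa(\ga_n)) \to +\infty$. By \cite[Proposition 5.2]{KZ_vector}, the contracting conical points form a $\Ga$-invariant subset of $\La(\Ga)$. Equation~\eqref{eqn:shadow} and the Borel--Cantelli lemma give the following.

\begin{lemma}\label{lem:BC}
Suppose $\mu$ is a $(\Ga,\phi)$-PS-measure, $S \subset \Ga$, and $\sum_{\ga \in S} \wt(\ga) < +\infty$. Then for each $R$, $\mu$-almost every point lies in $\Oc_R(\ga)$ for only finitely many $\ga \in S$.
\end{lemma}

We need the lower bound in the shadow lemma with constants that do not depend on the measure.

\begin{lemma}\label{lem:uniform}
If $\Ga < \Gsf$ is Zariski dense and $\phi \in \mfa^*$, then there exist $R, c > 0$ such that $\mu(g^{-1}\Oc_R(g)) \ge c$ for all $g \in \Gsf$ and all $(\Ga,\phi)$-PS-measures $\mu$ on $\Fc$.
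\end{lemma}

\begin{proof}
For each $\alpha \in \Delta$ there are an irreducible representation $\Phi_\alpha$ of $\Gsf$, an integer $N_\alpha \ge 1$, and a continuous equivariant family of lines $\Rb v_\alpha(x)$, $x \in \Fc$, with $\norm{v_\alpha(x)} = 1$, such that
\begin{equation}\label{eqn:reps}
N_\alpha \omega_\alpha \kappa(g) = \log \norm{\Phi_\alpha(g)} \quad \text{and} \quad N_\alpha \omega_\alpha B(g,x) = \log \norm{\Phi_\alpha(g) v_\alpha(x)},
\end{equation}
see \cite[Section 3.4 and Proposition 4.7]{KZ_vector}. Given $x \in \Fc$ and endomorphisms $(S_\alpha)_{\alpha \in \Delta}$ of norm one, Zariski density provides $f \in \Ga$ with $S_\alpha v_\alpha(fx) \ne 0$ for all $\alpha$. By compactness, there are $\epsilon > 0$ and a finite set $F \subset \Ga$ such that one can always take $f \in F$ and have $\norm{S_\alpha v_\alpha(fx)} > \epsilon$ for all $\alpha$.

Apply this with $S_\alpha = \Phi_\alpha(g)/\norm{\Phi_\alpha(g)}$. For $R$ large in terms of $\epsilon$, the sets $f^{-1} g^{-1} \Oc_R(g)$, $f \in F$, cover $\Fc$. One of them has measure at least $1/\#F$. Since $B$ is bounded on $F \times \Fc$, the lemma follows.
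\end{proof}

Finally, shadows overlap at most polynomially.

\begin{lemma}\label{lem:multiplicity}
Suppose $\Ga < \Gsf$ is discrete, $R > 0$, and $r = \dim \mfa$. There is $C > 0$ such that for all $x \in \Fc$ and $L \ge 1$,
$$
\#\{ \ga \in \Ga : x \in \Oc_R(\ga), \ \norm{\kappa(\ga)} \le L \} \le C L^r.
$$
\end{lemma}

\begin{proof}
Fix a compact neighborhood $V$ of the identity whose translates $\ga V$ are disjoint. There is $R'$ such that $\Oc_R(\ga) \subset \Oc_{R'}(g)$ and $\norm{\kappa(g) - \kappa(\ga)} \le R'$ whenever $g \in \ga V$. So it suffices to bound
$$
\vol \{ g \in \Gsf : x \in \Oc_{R'}(g), \ \norm{\kappa(g)} \le L + R' \}.
$$
This volume does not depend on $x$, since the maximal compact subgroup $\Ksf$ is transitive on $\Fc$ and $k \Oc_{R'}(g) = \Oc_{R'}(kg)$ for $k \in \Ksf$. We may therefore average over $x$ using the $\Ksf$-invariant probability measure $\Leb$. This is a $(\Gsf,2\rho)$-PS-measure, where $2\rho$ is the sum of the positive roots with multiplicity. By Equation~\eqref{eqn:shadow}, the volume is at most
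$$
C \int_{\norm{\kappa(g)} \le L+R'} e^{-2\rho(\kappa(g))} \, dg.
$$
This is at most $CL^r$, because Haar measure has density at most $Ce^{2\rho}$ in Cartan coordinates.
\end{proof}

\section{A Schottky group with drift}\label{sec:Schottky}

In this section we construct the group $\Sigma < \Gsf_1 := \SL(3,\Rb)$. Let $\Fc_1$ be the space of full flags in $\Rb^3$. We identify the Cartan subspace with the triples of sum zero, equipped with the sup norm. The first coordinate $\omega_1$ satisfies $\omega_1 \kappa(g) = \log \norm{g}$.

\subsection{The group}

Let $d := 100$ and $H := \mathrm{diag}(2,1,-3)$. Choose $c_1,\dots,c_d \in \Gsf_1$ so that the vectors $c_i H c_i^{-1}$ span the Lie algebra, and so that the $2d$ attracting flags of the elements $c_i e^{\pm H} c_i^{-1}$ are pairwise transverse. Both conditions are non-empty and Zariski open. For $T > 0$ set
$$
a_i := c_i e^{TH} c_i^{-1}, \qquad \Sc := \{ a_1^{\pm 1},\dots,a_d^{\pm 1} \}.
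$$
The Jordan projections are $\lambda(a_i) = T(2,1,-3)$ and $\lambda(a_i^{-1}) = T(3,-1,-2)$.

Choose a small closed ball $U_s \subset \Fc_1$ around the attracting flag of each $s \in \Sc$, and one further closed ball $U_*$, so that points in different balls are transverse. These do not depend on $T$. If $t \in \Sc \cup \{*\}$ and $t \ne s^{-1}$, then $U_t$ is a compact set of flags transverse to the repelling flag of $s$. Hence $B(s,\cdot) - \lambda(s)$ is bounded on $U_t$ independently of $T$, and $s$ contracts $U_t$ towards its attracting flag as $T \to +\infty$. So we can fix $T$ such that, for all such $s$ and $t$,
\begin{itemize}
\item $s$ maps $U_t$ into $U_s$ and is $\frac12$-Lipschitz on $U_t$, and
\item $\norm{B(s,x) - \lambda(s)} \le T/100$ for all $x \in U_t$.
\end{itemize}

Let $\Sigma := \langle a_1,\dots,a_d \rangle$. By ping-pong, $\Sigma$ is free on the $a_i$ and $hU_* \cap U_* = \emptyset$ for $h \ne e$. In particular $\Sigma$ is discrete. It is Zariski dense, since the Lie algebra of its Zariski closure contains each $c_i H c_i^{-1}$. Write $\abs{h}$ for the word length and fix $x_* \in U_*$.

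\begin{lemma}\label{lem:Schottky}
There is $C > 0$ with the following properties. Let $h = s_1 \cdots s_n$ be a reduced word.
\begin{enumerate}
\item If $x \in U_t$ with $t \ne s_n^{-1}$, then $\norm{B(h,x) - \kappa(h)} \le C$.
\item $\norm{\kappa(h) - \sum_i \lambda(s_i)} \le nT/100 + C$. In particular, $\alpha(\kappa(h)) \ge nT/2 - C$ for both simple roots $\alpha$.
\item If the product $hh'$ is reduced, then $\norm{\kappa(hh') - \kappa(h) - \kappa(h')} \le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eqn:cocycle sum}
B(h,x) = \sum_{i=1}^n B(s_i, s_{i+1} \cdots s_n x).
\end{equation}
If $x$ and $x'$ are both as in (1), then $s_{i+1} \cdots s_n x$ and $s_{i+1} \cdots s_n x'$ are within distance $C2^{-(n-i)}$. Each $B(s,\cdot)$ is Lipschitz, so $\norm{B(h,x) - B(h,x')} \le C$. The vectors $v_\alpha(x)$, $x \in U_*$, span the space of $\Phi_\alpha$. So Equation~\eqref{eqn:reps} shows that $\max_{x \in U_*} \omega_\alpha B(h,x)$ is within a bounded distance of $\omega_\alpha \kappa(h)$. This proves (1). Parts (2) and (3) follow by taking $x = x_*$ in Equation~\eqref{eqn:cocycle sum}.
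\end{proof}

The map $s_1 s_2 \cdots \mapsto \lim_n s_1 \cdots s_n x_*$ is an equivariant homeomorphism from the space of infinite reduced words onto the limit set $\La := \La(\Sigma)$. We identify the two, and let $[h] \subset \La$ be the set of words starting with $h$.

The function $s_1 s_2 \cdots \mapsto \omega_1 B(s_1, s_2 s_3 \cdots)$ is positive and H\"older continuous on this mixing subshift. Choose $\delta > 0$ so that $-\delta$ times this function has pressure zero, and set
$$
\phi_1 := \delta \omega_1, \qquad \wt(h) = \norm{h}^{-\delta}.
$$
The Ruelle--Perron--Frobenius theorem \cite{Bowen} gives a probability measure $\sigma$ on $\La$ with $\sigma(sE) = \int_E e^{-\phi_1 B(s,x)} \, d\sigma(x)$ whenever $s \in \Sc$ and $E \subset \La \smallsetminus [s^{-1}]$. For $E \subset [s^{-1}]$, the same identity follows from the one for $s^{-1}$. So $\sigma$ is a $(\Sigma,\phi_1)$-PS-measure.

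\subsection{Twisted families}

Let $\chi : \Sigma \to \Zb$ be the homomorphism with $\chi(a_i) = 1$ for all $i$.

\begin{definition}
A \emph{twisted family} is a sequence $(\nu_z)_{z \in \Zb}$ of finite Borel measures on $\La$ such that $h \star \nu_{z+\chi(h)} = \nu_z$ for all $h \in \Sigma$ and $z \in \Zb$.
\end{definition}

For instance, any $(\Sigma,\phi_1)$-PS-measure on $\La$ defines a constant twisted family. In the rest of this section, the implied constants do not depend on the family.

\begin{lemma}\label{lem:cylinder}
For every twisted family, every $z \in \Zb$, and every $h \ne e$,
$$
\nu_z([h]) \asymp \wt(h) \norm{\nu_{z+\chi(h)}}.
$$
In particular, $\sigma([h]) \asymp \wt(h)$ and $\sum_{\abs{h} = n} \wt(h) \asymp 1$.
\end{lemma}

\begin{proof}
Let $s$ be the last letter of $h$ and let $y = z + \chi(h)$. Then $[h] = h(\La \smallsetminus [s^{-1}])$, so Lemma~\ref{lem:Schottky}(1) gives
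$$
\nu_z([h]) \asymp \wt(h) \, \nu_y(\La \smallsetminus [s^{-1}]).
$$
Pick distinct $a_i, a_j \notin \{s, s^{-1}\}$. The element $a_i a_j^{-1}$ lies in $\ker \chi$, so it fixes $\nu_y$, and it maps $[s^{-1}]$ into $[a_i]$. Hence $\nu_y([s^{-1}]) \le C \nu_y([a_i])$, and so $\nu_y(\La \smallsetminus [s^{-1}]) \asymp \norm{\nu_y}$.
\end{proof}

The next lemma expresses the drift.

\begin{lemma}\label{lem:drift}
For all $n \ge 0$ and $N \in \Zb$,
$$
\sum_{\abs{h} = n, \ \chi(h) \le N} \wt(h) \le C \, 3^N (3/4)^n.
$$
\end{lemma}

\begin{proof}
There are $d^n$ words of length $n$ in $a_1,\dots,a_d$. By Lemma~\ref{lem:Schottky}(2), each has weight at least $c \, e^{-2.01 \delta T n}$. Their total weight is bounded by Lemma~\ref{lem:cylinder}, so $e^{-2.01 \delta T} \le d^{-1}$. Consequently, a reduced word with $p$ positive and $q$ negative letters has weight at most
$$
C e^{-\delta T(1.99 p + 2.99 q)} \le C d^{-0.99 p - 1.48 q}.
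$$
Summing over all words of length $n$, reduced or not, and using $d = 100$,
$$
\sum_{\abs{h} = n} \wt(h) \, 3^{-\chi(h)} \le C \left( \tfrac13 d^{0.01} + 3 d^{-0.48} \right)^n \le C (3/4)^n.
$$
The lemma follows.
\end{proof}

For $N \ge 1$, let $\Pc_N$ be the set of reduced words $h$ such that $\chi(h) = N$ and $\chi < N$ on every proper prefix of $h$. The cylinders $[h]$, $h \in \Pc_N$, are disjoint. Since $\chi$ changes by $\pm 1$ at each letter, their union is the set of infinite words having a prefix with $\chi \ge N$.

\begin{proposition}\label{prop:twisted}
We have $\sum_{h \in \Pc_N} \wt(h) \asymp 1$ for $N \ge 1$. Moreover, every twisted family satisfies the following.
\begin{enumerate}
\item $\norm{\nu_{z+N}} \le C \norm{\nu_z}$ for all $z \in \Zb$ and $N \ge 0$.
\item If $\norm{\nu_{-N}}$ grows at most polynomially as $N \to +\infty$, then
$$
\nu_z(E) \asymp \norm{\nu_0} \sigma(E)
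$$
for all $z \in \Zb$ and all Borel sets $E \subset \La$.
\end{enumerate}
In particular, $\sigma$ is the only $(\Sigma,\phi_1)$-PS-measure on $\La$.
\end{proposition}

\begin{proof}
Let $A_N := \bigcup_{h \in \Pc_N} [h]$. First suppose that the family satisfies the hypothesis of (2). By Lemmas~\ref{lem:cylinder} and~\ref{lem:drift}, for every $n \ge 1$,
$$
\nu_z(\La \smallsetminus A_N) \le \sum_{\abs{h} = n, \ \chi(h) < N} \nu_z([h]) \le C \, 3^N (3/4)^n \max_{z-n \le y \le z+N} \norm{\nu_y}.
$$
Letting $n \to +\infty$ gives
\begin{equation}\label{eqn:full}
\nu_z(\La \smallsetminus A_N) = 0.
\end{equation}
Applied to $\sigma$, this shows that $\sum_{h \in \Pc_N} \wt(h) \asymp \sigma(A_N) = 1$.

For an arbitrary twisted family, Lemma~\ref{lem:cylinder} now gives $\nu_z(A_N) \asymp \norm{\nu_{z+N}}$, which proves (1). Under the hypothesis of (2), Equation~\eqref{eqn:full} improves this to $\norm{\nu_z} \asymp \norm{\nu_{z+N}}$, uniformly in $z$ and $N$. So $\nu_z([h]) \asymp \norm{\nu_0} \sigma([h])$ for all cylinders, and (2) follows.

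By (2), all PS-measures on $\La$ are equivalent. So any two extreme ones coincide, which gives the last assertion.
\end{proof}

\subsection{The Green function}

For $z \in \Zb$, set $z_+ := \max\{z,0\}$ and
$$
G(z) := \sum_{h \in \Sigma, \ \chi(h) = z} \wt(h).
$$
Let $G^{*j}$ denote the $j$-fold convolution of $G$.

\begin{proposition}\label{prop:Green}
Fix $j \ge 1$.
\begin{enumerate}
\item $G^{*j}(z) \le C(1+z_+)^{j-1}$ for all $z \in \Zb$, and $G^{*j}(z) \ge c(1+z)^{j-1}$ for $z \ge 0$.
\item For $N \ge 1$, the words with $\chi(h) = N$ and $\abs{h} \ge 5N$ have total weight at most $C(3/4)^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Summing Lemma~\ref{lem:drift} over $n$ gives $G(z) \le C 3^z$. Summing it over $n \ge 5N$ gives (2), since $3 (3/4)^5 < 3/4$.

A word with $\chi = N \ge 1$ is uniquely a reduced product $hh'$ with $h \in \Pc_N$ and $\chi(h') = 0$. So Lemma~\ref{lem:Schottky}(3) and Proposition~\ref{prop:twisted} give
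$$
c \le \sum_{h \in \Pc_N} \wt(h) \le G(N) \le C \, G(0) \sum_{h \in \Pc_N} \wt(h) \le C.
$$
Let $\mathbf{1}$ be the indicator function of the non-negative integers and let $\pi(z) = 3^{-\abs{z}}$. We have shown that $c \mathbf{1} \le G \le C \, \mathbf{1} * \pi$. Since $\mathbf{1}^{*j}(z) \asymp (1+z)^{j-1}$ for $z \ge 0$ and $\pi^{*j}$ has finite moments of all orders, (1) follows.
\end{proof}

\section{Fiber products and Patterson--Sullivan measures}\label{sec:fiber}

In this section we prove the general result. Let $\Gsf_0$ be a connected semisimple real algebraic group without compact factors, and let $\Fc_0$ be its Furstenberg boundary.

\begin{definition}\label{defn:base}
A \emph{base} consists of a Zariski dense discrete subgroup $\Ga_0 < \Gsf_0$, a functional $\phi_0$ on the Cartan subspace of $\Gsf_0$, and a surjective homomorphism $\chi_0 : \Ga_0 \to \Zb$ such that:
\begin{enumerate}[label=(B\arabic*)]
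\item\label{B1} $\sum_{g \in \Ga_0} \wt(g) < +\infty$, where $\wt(g) = e^{-\phi_0(\kappa(g))}$.
\item\label{B2} There is $b > 0$ such that, for all large $N$, the elements $g \in \Ga_0$ with $\chi_0(g) \ge N$ and $\norm{\kappa(g)} \le N^b$ have total weight at least $N^{-b}$.
\item\label{B3} For every simple root $\alpha$ of $\Gsf_0$ and every $R > 0$, the homomorphism $\chi_0$ is bounded on $\{ g \in \Ga_0 : \alpha(\kappa(g)) \le R \}$.
\end{enumerate}
\end{definition}

Given a base, consider the moments
$$
M_j := \sum_{g \in \Ga_0} \wt(g) \, (1 + \chi_0(g)_+)^j.
$$
Then $M_0 < +\infty$ by \ref{B1}, and $M_j = +\infty$ for $j > b$ by \ref{B2}. Let $k \ge 2$ be the least integer with $M_{k-1} = +\infty$. Set
$$
\Gsf := \Gsf_0 \times \Gsf_1^k, \qquad \widehat\Ga := \Ga_0 \times \Sigma^k, \qquad \phi := \phi_0 \oplus \phi_1 \oplus \cdots \oplus \phi_1,
$$
so that the weight of an element of $\widehat\Ga$ is the product of the weights of its coordinates. Finally, let $\Ga$ be the kernel of the homomorphism
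$$
\widehat\chi : \widehat\Ga \to \Zb, \qquad \widehat\chi(g,h_1,\dots,h_k) := \chi_0(g) - \sum_{i=1}^k \chi(h_i).
$$

\begin{theorem}\label{thm:main}
The group $\Ga < \Gsf$ is discrete and Zariski dense, and its limit set is $\La(\Ga_0) \times \La^k$. Moreover:
\begin{enumerate}
\item $(\Ga,\phi)$ is regularly divergent.
\item The map $\nu \mapsto \nu \otimes \sigma^{\otimes k}$ is an affine bijection from the $(\Ga_0,\phi_0)$-PS-measures on $\Fc_0$ to the $(\Ga,\phi)$-PS-measures on $\Fc_0 \times \La^k$.
\item Every $(\Ga,\phi)$-PS-measure on $\partial_\Delta X$ gives measure zero to the conical limit set.
\end{enumerate}
\end{theorem}

The group $\Ga$ contains the commutator subgroup of the Zariski dense discrete group $\widehat\Ga$, so it is Zariski dense and discrete. Its limit set is contained in $\La(\Ga_0) \times \La^k$. Since $\Ga$ is normal, this limit set is invariant under $\widehat\Ga$, which acts minimally on the product. So the two sets are equal. We prove the three remaining parts in turn.

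\subsection{Regular divergence}

We have
$$
\sum_{\ga \in \Ga} \wt(\ga) = \sum_{g \in \Ga_0} \wt(g) \, G^{*k}(\chi_0(g)).
$$
This is infinite by Proposition~\ref{prop:Green}(1), since $M_{k-1} = +\infty$ and $M_0 < +\infty$. Now let $s > 1$. Then $\sum_{g \in \Ga_0} \wt(g)^s$ converges by \ref{B1}, and $\sum_{h \in \Sigma} \wt(h)^s$ converges by Lemmas~\ref{lem:Schottky}(2) and~\ref{lem:cylinder}. Hence $\delta^\phi(\Ga) = 1$.

Next, consider the part of the series where $\alpha(\kappa(\ga)) \le R$. If $\alpha$ is a root of $\Gsf_0$, then $\chi_0(g)$ is bounded by \ref{B3}, so this part is at most $CM_0$. If $\alpha$ is a root of the $i$-th copy of $\Gsf_1$, then $h_i$ lies in a finite set $F$ by Lemma~\ref{lem:Schottky}(2). In this case the sum is at most
$$
\sum_{h \in F} \wt(h) \sum_{g \in \Ga_0} \wt(g) \, G^{*(k-1)}(\chi_0(g) - \chi(h)) \le C M_{k-2},
$$
which is finite by the choice of $k$. This proves part (1).

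\subsection{Classification of the measures}

Let $Y := \Fc_0 \times \La^k$. If $\nu$ is a $(\Ga_0,\phi_0)$-PS-measure on $\Fc_0$, then $\nu \otimes \sigma^{\otimes k}$ is fixed by all of $\widehat\Ga$. The map in part (2) is clearly injective and affine, so we need to prove that it is onto.

Let $\mu$ be a $(\Ga,\phi)$-PS-measure on $Y$. For $f \in \widehat\Ga$, the measure $f \star \mu$ depends only on $z = \widehat\chi(f)$, and we call it $\mu_z$. Then $\mu_0 = \mu$ and
\begin{equation}\label{eqn:mu z}
f \star \mu_z = \mu_{z + \widehat\chi(f)} \quad \text{for all } f \in \widehat\Ga.
\end{equation}
In particular, each $\mu_z$ is a positive multiple of a $(\Ga,\phi)$-PS-measure. Applying Equation~\eqref{eqn:mu z} to the last copy of $\Sigma$, we see that
$$
\nu_z^E := \mu_z(E \times \cdot \,)
$$
is a twisted family for every Borel set $E \subset \Fc_0 \times \La^{k-1}$.

\begin{lemma}\label{lem:polynomial}
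The mass $\norm{\mu_{-N}}$ grows at most polynomially as $N \to +\infty$.
\end{lemma}

\begin{proof}
Let $R$ be given by Lemma~\ref{lem:uniform} for $\Ga$, and let $S_N \subset \Ga_0$ be the set of elements in \ref{B2}. View $g \in S_N$ as the element $(g,e,\dots,e) \in \widehat\Ga$. Then $\mu = g \star \mu_{-\chi_0(g)}$. So Equation~\eqref{eqn:shadow} and Lemma~\ref{lem:uniform} give
$$
\mu(\Oc_R(g)) \ge c \, \wt(g) \norm{\mu_{-\chi_0(g)}}.
$$
Since $\chi_0(g) \ge N$, Proposition~\ref{prop:twisted}(1) with $E = \Fc_0 \times \La^{k-1}$ gives $\norm{\mu_{-\chi_0(g)}} \ge c \norm{\mu_{-N}}$.

The intersection of $\Oc_R(g)$ with $Y$ is the product of a shadow in $\Fc_0$ with $\La^k$. By Lemma~\ref{lem:multiplicity} for $\Ga_0$, each point of $Y$ lies in at most $CN^{br}$ of these sets, where $r$ is the rank of $\Gsf_0$. Therefore
\begin{equation*}
CN^{br} \ge \sum_{g \in S_N} \mu(\Oc_R(g)) \ge c N^{-b} \norm{\mu_{-N}}. \qedhere
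\end{equation*}
\end{proof}

\begin{lemma}\label{lem:invariant}
The measure $\mu$ is fixed by $\widehat\Ga$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:polynomial}, every family $(\nu_z^E)$ satisfies the hypothesis of Proposition~\ref{prop:twisted}(2). Hence
$$
\mu_z(E \times E') \asymp \mu(E \times \La) \, \sigma(E') \asymp \mu(E \times E'),
$$
uniformly in $z$ and in the Borel sets $E$ and $E'$. It follows that $\mu_z \le C\mu$ for all $z \in \Zb$.

First suppose that $\mu$ is an extreme point of the set of $(\Ga,\phi)$-PS-measures on $Y$. Since $\mu_1$ is fixed by $\Ga$ and $\mu_1 \le C\mu$, we have $\mu_1 = t\mu$ for some $t > 0$. Then $\mu_z = t^z \mu$ for all $z \in \Zb$, and the bound $\mu_z \le C\mu$ forces $t = 1$. So all extreme points are fixed by $\widehat\Ga$. The general case follows from the Krein--Milman theorem.
\end{proof}

By Lemma~\ref{lem:invariant}, each measure $\mu(E \times \cdot\,)$ is fixed by $\Sigma$, so it is a multiple of $\sigma$ by Proposition~\ref{prop:twisted}. Thus $\mu = \mu' \otimes \sigma$, where $\mu'$ is fixed by $\Ga_0 \times \Sigma^{k-1}$. Repeating this last step for the other copies of $\Sigma$ gives $\mu = \nu \otimes \sigma^{\otimes k}$ with $\nu$ fixed by $\Ga_0$. This proves part (2).

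\subsection{The conical limit set}

Suppose that a $(\Ga,\phi)$-PS-measure $\mu$ on $\partial_\Delta X$ gives positive measure to the conical limit set. By part (1), we may apply Lemma~\ref{lem:BC} to each of the sets $\{ \ga \in \Ga : \alpha(\kappa(\ga)) \le j \}$, where $\alpha \in \Delta$ and $j \ge 1$. It shows that $\mu$-almost every conical point is contracting conical.

The contracting conical points form an invariant Borel subset of $\La(\Ga) \subset Y$. After restricting and normalizing, we may therefore assume that $\mu$ is a measure on $Y$ and that almost every point is contracting conical. By part (2), $\mu = \nu \otimes \sigma^{\otimes k}$ for a $(\Ga_0,\phi_0)$-PS-measure $\nu$.

The $\Fc_0$-coordinate of a contracting conical point of $\Ga$ is a conical point of $\Ga_0$. So $\nu$ gives full measure to the conical limit set of $\Ga_0$. This contradicts \ref{B1} and Lemma~\ref{lem:BC}, and finishes the proof of Theorem~\ref{thm:main}. \qed

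\section{Verifying the axioms of a base}\label{sec:verify}

In this section we give two examples of bases and deduce the results stated in the introduction.

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:fp}

Let $\Ga_0 < \PSL(2,\Rb)$ be a lattice uniformizing a torus with $m \ge 2$ punctures. Then $\Ga_0$ is free, and a loop $p$ around one puncture belongs to a free basis. Choose $\chi_0 : \Ga_0 \to \Zb$ with $\chi_0(p) = 1$. Let $\alpha$ be the simple root, so that $\alpha(\kappa(g))$ is the hyperbolic distance from $o$ to $go$. Take $\phi_0 = s\alpha$ with $1 < s \le 3/2$.

Property \ref{B1} holds since $\Ga_0$ has critical exponent one, and \ref{B3} holds by discreteness. Since $p$ is parabolic, $\alpha(\kappa(p^N)) = 2 \log N + O(1)$. So $\wt(p^N) \asymp N^{-2s}$, which gives \ref{B2}. It also gives
$$
M_2 \ge c \sum_{N \ge 1} N^{2-2s} = +\infty.
$$
Hence the integer $k = k(s)$ equals $2$ or $3$. It is non-decreasing in $s$, so it is constant on some non-trivial interval of values of $s$. The corresponding functionals $\phi$ form a segment $I$, along which $\Ga$ does not change. Parts (1) and (2) of Theorem~\ref{thm:B} now follow from Theorem~\ref{thm:main}.

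For part (3), note that $\La(\Ga) = \Fc_0 \times \La^k$. So by Theorem~\ref{thm:main}(2), it suffices to describe the $(\Ga_0,s\alpha)$-PS-measures on the circle $\Fc_0$. Every point of the circle is conical or parabolic, and the conical points have measure zero by Lemma~\ref{lem:BC}. The parabolic points form $m$ orbits. Each orbit carries at most one PS-measure, since the mass of one atom determines the others. Each orbit $\Ga_0 x$ does carry one, namely the normalization of
$$
\sum_{g \in \Ga_0 / \mathrm{Stab}(x)} e^{-s \alpha B(g,x)} \, \mathcal{D}_{gx},
$$
where $\mathcal{D}$ denotes a Dirac mass. Indeed, $B(\cdot,x)$ vanishes on $\mathrm{Stab}(x)$, and the total mass is the classical Eisenstein series of the cusp, which converges for $s > 1$. So there are exactly $m$ ergodic PS-measures, and their classes do not depend on $s$.

It remains to see that $\Ga$ is finitely presented. Bridson, Howie, Miller, and Short \cite[Theorem A]{BHMS} proved that a subgroup of a finite direct product of finitely presented groups is finitely presented if its projection to each pair of factors has finite index. Here there are at least three factors, and $\chi_0$ and $\chi$ are surjective. So $\Ga$ projects onto every pair. \qed

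\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:fg}

Let $\ab : \Sigma \to \Zb^d$ be the abelianization map. We take $\Gsf_0 = \Gsf_1^2$ and
$$
\Ga_0 := \{ (g,g') \in \Sigma^2 : \ab(g) = \ab(g') \}, \quad \phi_0 := \phi_1 \oplus \phi_1, \quad \chi_0(g,g') := \chi(g) = \chi(g').
$$
The group $\Ga_0$ is discrete, and it is Zariski dense because it contains $[\Sigma,\Sigma]^2$. To verify \ref{B1} we need a crude anti-concentration estimate.

\begin{lemma}\label{lem:anti}
For all $n \ge 1$ and $z \in \Zb^d$,
$$
\sum_{\abs{h} = n, \ \ab(h) = z} \wt(h) \le C n^{-24}.
$$
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $q := \lfloor \sqrt n \rfloor$, and call the positions $q, 2q, \dots, (q-1)q$ \emph{sites}. Fix the letters at all other positions, and consider the reduced words $h = s_1 \cdots s_n$ with these letters. The letters at different sites can be chosen independently, and at each site at most two letters are forbidden. Give this set of words the probability measure proportional to $\wt$. Since $\sum_{\abs{h} = n} \wt(h) \le C$, it suffices to show that $\ab(h) = z$ has probability at most $Cn^{-24}$.

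By Lemma~\ref{lem:Schottky}(1) and Equation~\eqref{eqn:cocycle sum},
$$
\wt(h) \asymp e^{-\sum_i \ell_i}, \quad \text{where } \ell_i := \phi_1 B(s_i, s_{i+1} \cdots s_n x_*).
$$
Changing letters at positions $\ge j$, where $j \ge i$, changes $\ell_i$ by at most $C2^{-(j-i)}$. So up to an error $C2^{-q}$, the term $\ell_i$ depends only on the letter at the first site $j \ge i$, and it is constant if there is no such site. Moreover, the sum of the terms attached to one site oscillates by at most $C$. The total error $Cn2^{-q}$ is bounded. Therefore our probability measure is at most $C$ times a product measure in which, at every site, each allowed letter has probability at least $c$.

By the pigeonhole principle, there is a set $J \subset \{a_1,\dots,a_d\}$ of size $d-2$ which is allowed at $(q-1)/d^2$ or more sites. At each of these sites, the law of the letter is a mixture in which the uniform law on $J$ has weight at least $c$. Except with probability $Ce^{-cq}$, the uniform component is used at $cq$ or more sites. Condition on the set of such sites and on all the other letters. Then $\ab(h)$ is a translate of a multinomial vector with $d-2$ equally likely categories and at least $cq$ trials. Each of its values has probability at most $Cq^{-(d-3)/2}$, which is at most $Cn^{-24}$ since $d = 100$.
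\end{proof}

\begin{lemma}
The triple $(\Ga_0,\phi_0,\chi_0)$ is a base.
\end{lemma}

\begin{proof}
Property \ref{B1}: If $\ab(g') = \ab(g)$, then $\abs{g'} \ge \abs{\chi(g)}$. So by Lemma~\ref{lem:anti} and Proposition~\ref{prop:Green}(1),
$$
\sum_{(g,g') \in \Ga_0} \wt(g) \wt(g') \le C \sum_{g \in \Sigma} \frac{\wt(g)}{(1+\abs{\chi(g)})^{23}} = C \sum_{z \in \Zb} \frac{G(z)}{(1+\abs{z})^{23}} < +\infty.
$$

Property \ref{B2}: By Proposition~\ref{prop:Green}, for large $N$ the words with $\chi(g) = N$ and $\abs{g} < 5N$ have total weight at least $c$. On these words, $\ab$ takes at most $(10N)^d$ values. By the Cauchy--Schwarz inequality, the pairs of such words with the same abelianization have total weight at least $c^2 (10N)^{-d}$. They also satisfy $\norm{\kappa} \le CN$. So we can take $b = d+1$.

Property \ref{B3}: A bound on a simple root confines $g$ or $g'$ to a finite set, by Lemma~\ref{lem:Schottky}(2). This bounds $\chi_0$.
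\end{proof}

Let $k$, $\Ga < \SL(3,\Rb)^{k+2}$, and $\phi$ be given by Theorem~\ref{thm:main}. Then $(\Ga,\phi)$ is regularly divergent and part (2) of Theorem~\ref{thm:A} holds.

\medskip

\noindent \textbf{Finite generation.} A fiber product of two finitely generated groups over a common finitely presented quotient is finitely generated. Indeed, it is generated by lifts of generators of the two factors together with finitely many normal generators of one kernel. We apply this first to $\Ga_0$, with quotient $\Zb^d$, and then to $\Ga$, with quotient $\Zb$.

\medskip

\noindent \textbf{Proof of part (1).} Let $W(N)$ be the total weight of the elements of $\Ga_0$ with $\chi_0 = N$. By the choice of $k$,
$$
\sum_{N \ge 1} W(N) N^{k-1} = +\infty.
$$
Call $(g,g',h_1,\dots,h_k) \in \Ga$ \emph{$N$-balanced} if $\chi(g) = N$ and
$$
\abs{g}, \abs{g'} < 5N, \qquad \chi(h_i) \ge \frac{N}{2k}, \qquad \abs{h_i} < 5\chi(h_i) \quad \text{for all } i.
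$$
For large $N$, there are at least $cN^{k-1}$ possible values of $(\chi(h_1),\dots,\chi(h_k))$. So by Proposition~\ref{prop:Green}, the $N$-balanced elements have total weight at least
$$
c N^{k-1} \left( W(N) - C(3/4)^N \right).
$$
The sum of these quantities over $N$ is infinite.

Every coordinate of an $N$-balanced element has word length between $N/2k$ and $5N$. By Lemma~\ref{lem:Schottky}(2), for large $N$ these elements have Cartan projections in a fixed closed cone contained in $\operatorname{int} \mfa^+ \cup \{0\}$. The unit vectors of this cone form a compact set. So one of them, say $u$, has the property that the series diverges on every open cone containing it. By the definition of the growth indicator, this gives $\psi_\Ga(u) \ge \phi(u)$. On the other hand, $\delta^\phi(\Ga) = 1$ gives $\psi_\Ga \le \phi$. So $\phi$ is tangent to $\psi_\Ga$ at $u$.

\medskip

\noindent \textbf{Proof of part (3).} For $x \in U_*$, consider the measure
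$$
\sum_{f \in \Ga_0} f \star \mathcal{D}_{(x,x_*)}
$$
on $\Fc_0 = \Fc_1^2$. It is finite by Lemma~\ref{lem:Schottky}(1) and \ref{B1}, and it is fixed by $\Ga_0$. Its normalization $\nu^x$ is a PS-measure carried by a single orbit, and hence is ergodic. Different points $x \in U_*$ give different orbits, since $hU_* \cap U_* = \emptyset$ for $h \ne e$. By Theorem~\ref{thm:main}(2), the measures
$$
\nu^x \otimes \sigma^{\otimes k}, \qquad x \in U_*,
$$
are ergodic $(\Ga,\phi)$-PS-measures on $\Fc$. They are mutually singular. \qed

\subsection{Proof of Corollary~\ref{cor:C}}\label{sec:tensor}

Let $\Ga < \SL(3,\Rb)^n$, with $n = k+2$, be the group from Section~\ref{sec:fg}. Let $D = 3^n$ and let $\tau : \SL(3,\Rb)^n \to \SL(D,\Rb)$ be the tensor product representation. It is irreducible, injective, and proper. Since $\Ga$ is Zariski dense, $\tau(\Ga)$ is a finitely generated strongly irreducible discrete group. For $\ga = (g_1,\dots,g_n)$ we have
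$$
\norm{\tau(\ga)}^{-\delta} = \prod_{i=1}^n \norm{g_i}^{-\delta} = \wt(\ga) \quad \text{and} \quad \frac{\sigma_1(\tau(\ga))}{\sigma_2(\tau(\ga))} = \min_i \frac{\sigma_1(g_i)}{\sigma_2(g_i)}.
$$
So the assertions about the series follow from the regular divergence of $(\Ga,\phi)$.

Send a point of $\Fc = \Fc_1^n$ to the $n$-tuple of its lines, and then to $\Pb(\Rb^D)$ by the Segre embedding. This map is equivariant. If it sends $y$ to $[v]$, then
$$
e^{-\phi B(\ga,y)} = \left( \frac{\norm{\tau(\ga)v}}{\norm{v}} \right)^{-\delta}.
$$
Hence the pushforwards of the measures $\nu^x \otimes \sigma^{\otimes k}$ satisfy the required transformation rule. For each of them, the first tensor factor almost surely lies in the $\Sigma$-orbit of the line of $x$. These orbits are countable, while uncountably many lines occur for $x \in U_*$. So uncountably many of the pushforwards are mutually singular. \qed

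\end{document}
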